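\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\MA}{\mathrm{MA}_{\omega_1}}
\newcommand{\OCA}{\mathrm{OCA}(\omega_1)}
\newcommand{\mX}{\mathfrak{m}_X}
\newcommand{\rest}{{\upharpoonright}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{Knaster's axiom and capturing sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
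\begin{abstract}
We measure the strength of Knaster's axiom by means of the largest fragment of Martin's axiom which preserves a capturing sequence of reals. We prove that, consistently, every powerfully $ccc$ poset is Knaster, and is $\sigma$-linked if it has size $\omega_1$, while for every $k$ Martin's axiom fails for a $\sigma$-$k$-linked poset with precaliber $\omega_1$. Thus, within the class of powerfully $ccc$ posets, Knaster's axiom does not imply Martin's axiom. This is the relativization to that class of a conjecture of Todor\v{c}evi\'c and Veli\v{c}kovi\'c. In the same model, every partition of pairs whose poset of finite homogeneous sets has $ccc$ square admits an uncountable homogeneous set.
\end{abstract}
\maketitle

Many applications of Martin's axiom use it only to upgrade the countable chain condition to a stronger one, and it is natural to ask how much of the axiom can be recovered from such upgrades. The oldest of them goes back to Problem 192 of the Scottish Book, posed by Knaster and Szpilrajn. A poset has \emph{property $K_n$} if each of its uncountable subsets has an uncountable $n$-linked subset, and $\mathscr{K}_n$ is the statement that all $ccc$ posets have this property. We refer to $\mathscr{K}_2$ as \emph{Knaster's axiom}. In \cite{TV}, Todor\v{c}evi\'c and Veli\v{c}kovi\'c proved that $\MA$ holds as soon as every $ccc$ poset has precaliber $\omega_1$, and they conjectured that $\mathscr{K}_2$ is strictly weaker than $\MA$ (see also \cite[Question 1]{PW}, \cite[Question 4]{Peng1} and the survey \cite{Bag}). Recently, Peng \cite{Peng2} showed that $\mathscr{K}_3$ does imply $\MA$. Hence, dimension two is the only one in which a separation can occur.

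Knaster's axiom says two quite different things. Call a poset \emph{powerfully $ccc$} if all of its finite powers are $ccc$. Following \cite{Peng2}, we write $\mathrm{P}(\Phi\to\Psi)$ for the statement that every poset with property $\Phi$ has property $\Psi$, and $\mathrm{P}_{\omega_1}(\Phi\to\Psi)$ for its restriction to posets of size $\omega_1$. Then $\mathscr{K}_2$ is the conjunction of the productivity of the $ccc$ and
$$\mathrm{P}(\text{powerfully }ccc\to K_2).$$
The second conjunct is Knaster's axiom for the class of powerfully $ccc$ posets. This class contains every poset which remains $ccc$ in all $ccc$ extensions. In particular, it contains every poset whose chain condition is established by an absolute argument. Martin's axiom for this class was singled out in \cite{T91}, and Peng \cite{Peng1} proved that it is weaker than the full axiom. The problem that we solve is the one obtained by restricting both sides of the conjecture of \cite{TV} to this class:
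\begin{center}
\emph{Does $\mathrm{P}(\text{powerfully }ccc\to K_2)$ imply $\MA(\text{powerfully }ccc)$?}
\end{center}

Let us review what was known. In dimension three the answer is positive, because $\mathrm{P}(K_2\to K_3)$ implies $\MA(K_2)$ by \cite[Theorem 2]{Peng2}. In dimension two, the closest results are two other theorems of that paper. The first one \cite[Theorem 4]{Peng2} says that $\mathrm{P}_{\omega_1}(K_2\to\sigma\text{-linked})$ does not imply $\MA(K_2)$. It concerns posets which are already Knaster. The second one \cite[Theorem 6]{Peng2} concerns the partition form $\mathcal{K}_n$ of Knaster's axiom, which asks for an uncountable homogeneous set whenever the finite homogeneous sets of a partition of $[\omega_1]^n$ form an uncountable $ccc$ poset. It gives a model of $\mathcal{K}_2+\MA(K_2)+\neg\mathcal{K}_3$. As $\mathcal{K}_2$ makes all powerfully $ccc$ posets Knaster, $\MA(\text{powerfully }ccc)$ holds in that model, just as it does in the model of \cite{Peng1}. Earlier, Bagaria and Shelah \cite{BS} had shown that $\MA(\sigma\text{-linked})$ may fail while $\MA(\sigma\text{-centered})$ holds and all Aronszajn trees are special.

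We will answer the question in the negative. Our model satisfies Martin's axiom for the following posets whenever their square is $ccc$.

\medskip\noindent\textbf{Definition} (Binary posets)\textbf{.} A poset is \emph{binary} if every finite set of pairwise compatible conditions has a lower bound.

\begin{maintheorem}
If ZFC is consistent, then so is ZFC together with $\mathfrak{p}=\mathfrak{c}=\omega_2$ and the following statements:
\begin{enumerate}[label=$(\arabic*)$]
\item $\MA$ holds for every binary poset whose square is $ccc$.
\item Every powerfully $ccc$ poset has property $K_2$, and it is $\sigma$-linked if it has size $\omega_1$.
\item If $c:[\omega_1]^2\longrightarrow 2$ and the poset of finite $0$-homogeneous sets has $ccc$ square, then $\omega_1$ is a countable union of $0$-homogeneous sets.
\item For every $k\geq2$, there is a $\sigma$-$k$-linked poset with precaliber $\omega_1$ for which $\MA$ fails.
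\end{enumerate}
\end{maintheorem}

So (2) does not imply Martin's axiom for any of the standard classes beyond the $\sigma$-centered posets, namely those given by $\sigma$-$k$-linkedness, precaliber $\omega_1$, property $K_k$, and being productively or powerfully $ccc$. We stress that the hypotheses on powers are used in the proof. We do not settle the conjecture of \cite{TV} for arbitrary $ccc$ posets, and we do not claim that $\mathscr{K}_2$ or $\mathcal{K}_2$ holds in our model.

Our method comes from the work of Cruz, Guzm\'an and Todor\v{c}evi\'c \cite{CGT}. They fix an $n$-capturing construction scheme $\mathcal{F}$ and consider the Martin's number $\mathfrak{m}^n_{\mathcal{F}}$ of the $ccc$ posets which preserve its capturing property. They characterize these posets by the existence of families which are at once centered and captured, and they prove that the characterization survives finite support iterations. A capturing scheme cannot serve our purposes, since its finite sets without captured pairs form a $ccc$ poset which is not Knaster. We therefore keep only one feature of capturing, that many reals split at the same node, and we require it only of stationary sets. The resulting property is compatible with the open coloring axiom for sets of size $\omega_1$. The main new step is that, under this axiom, every binary poset with $ccc$ square preserves it.

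The paper is organized in the following way. In Section \ref{basics} we introduce capturing sequences $X$ and their Martin's numbers $\mX$, and we show how they contradict Martin's axiom. In Section \ref{cliques} we add cliques to open graphs while preserving $X$. Section \ref{binary} contains the preservation theorem for binary posets. In Section \ref{model} we build the model and prove the Main Theorem. Section \ref{problems} lists some open problems.

\section{Notation}

Posets have a largest element, and $p\leq q$ means that $p$ is stronger than $q$. We write $p\parallel q$ if $p$ and $q$ are compatible, and $\PP\rest q$ for the set of conditions below $q$. A set of conditions is \emph{$n$-linked} if any $n$ of its elements have a lower bound, \emph{linked} if it is $2$-linked, and \emph{centered} if it is $n$-linked for all $n$. A poset has \emph{precaliber $\omega_1$} if each of its uncountable subsets has an uncountable centered subset. By $\mathfrak{m}(\PP)$ we denote the least size of a family of dense subsets of $\PP$ such that no filter meets all of them, or $\infty$ if there is no such family. Thus, $\MA$ holds for $\PP$ when $\mathfrak{m}(\PP)>\omega_1$. Stationary sets are always subsets of $\omega_1$.

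A set $F\subseteq\omega^\omega$ \emph{splits at} $t\in\omega^{<\omega}$ if all of its elements extend $t$ and their values at $|t|$ are pairwise distinct. For distinct $x,y\in\omega^\omega$, $\Delta(x,y)$ is the least $l$ with $x(l)\neq y(l)$.

An \emph{open graph} is an open, symmetric and irreflexive set $G\subseteq Y^2$, where $Y$ is a second countable space. No separation axiom is assumed. A subset of $Y$ is \emph{countably chromatic} if it is a countable union of sets containing no edge of $G$. We denote by $\OCA$ the following instance of the open coloring axiom of \cite{T89}: if $G$ is an open graph on a space $Y$ of size at most $\omega_1$, then either $G$ has an uncountable clique or $Y$ is countably chromatic.

Every club in a $ccc$ extension contains a club of the ground model. Hence, $ccc$ posets preserve stationary sets, and we have the following standard fact.

\begin{lemma}\label{stat}
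If $\PP$ is $ccc$, $S$ is stationary and $\langle p_\alpha\rangle_{\alpha\in S}$ is a sequence in $\PP$, then some condition forces that $\{\alpha\in S:p_\alpha\in\dot G\}$ is stationary.
\begin{proof}
Otherwise, there is a club $C$ which is forced by every condition to miss that set. This is contradicted by $p_\alpha$ for any $\alpha\in S\cap C$.
\end{proof}
\end{lemma}

\section{Basics on capturing sequences}\label{basics}

\begin{definition}[Capturing sequences]
Let $X=\langle x_\alpha\rangle_{\alpha<\omega_1}$ be an injective sequence of elements of $\omega^\omega$. A finite $D\subseteq\omega_1$ is \emph{captured at $t$} if $\{x_\alpha:\alpha\in D\}$ splits at $t$, and it is \emph{captured} if this happens for some $t$. We say that $X$ is \emph{capturing} if every stationary set contains captured sets of all finite sizes.
\end{definition}

\begin{lemma}[Under CH]\label{exists}
There is a capturing sequence.
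\begin{proof}
Let $X$ enumerate a Luzin subset of $\omega^\omega$. If $S$ is uncountable, then $\{x_\alpha:\alpha\in S\}$ is dense in the set of extensions of some $t$. So it contains an extension of $t^\frown i$ for every $i\in\omega$.
\end{proof}
\end{lemma}

The following definition and the two lemmas after it are modeled on \cite[Section 5]{CGT}.

\begin{definition}[Preserving posets]\label{preserves}
Let $X$ be capturing. A poset $\PP$ \emph{preserves $X$} if for every stationary $S$, every sequence $\langle p_\alpha\rangle_{\alpha\in S}$ in $\PP$ and every $k\geq2$, there is a captured $D\in[S]^k$ such that $\{p_\alpha:\alpha\in D\}$ has a lower bound. We put
$$\mX=\min\{\mathfrak{m}(\PP):\PP\text{ preserves }X\}.$$
\end{definition}

If $\PP$ preserves $X$, then so does $\PP\rest q$ for every $q$. Every $\sigma$-centered poset preserves $X$, since one of its centered pieces contains $p_\alpha$ for stationarily many $\alpha$. By Bell's theorem \cite{Bell} that $\mathfrak{p}$ is the Martin's number of the $\sigma$-centered posets, $\mX\leq\mathfrak{p}$.

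\begin{lemma}\label{equivalence}
Let $X$ be capturing. Then $\PP$ preserves $X$ if and only if $\PP$ is $ccc$ and forces that $X$ is capturing.
\begin{proof}
Suppose that $\PP$ preserves $X$. Taking $S=\omega_1$ and $k=2$, we see that $\PP$ is $ccc$. Let $q$ force that $\dot S$ is stationary, and fix $k$. Let $S$ be the set of those $\alpha$ for which some $p_\alpha\leq q$ forces $\alpha\in\dot S$. Since $q\Vdash\dot S\subseteq S$, the set $S$ is stationary. Take $D$ as in Definition \ref{preserves}. A lower bound of $\{p_\alpha:\alpha\in D\}$ extends $q$ and forces $D\subseteq\dot S$. It follows that $\PP$ forces $X$ to be capturing.

Conversely, let $\langle p_\alpha\rangle_{\alpha\in S}$ and $k$ be given. By Lemma \ref{stat}, in some generic extension the set $\{\alpha\in S:p_\alpha\in G\}$ is stationary. So it contains a captured set of size $k$, which is as required.
\end{proof}
\end{lemma}

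\begin{lemma}\label{iteration}
Let $X$ be capturing and let $(\langle\PP_\beta\rangle_{\beta\leq\gamma},\langle\dot\QQ_\beta\rangle_{\beta<\gamma})$ be a finite support iteration such that each $\PP_\beta$ forces that $\dot\QQ_\beta$ preserves $X$. Then $\PP_\gamma$ preserves $X$.
\begin{proof}
We argue by induction on $\gamma$. The successor step follows from Lemma \ref{equivalence}. Let $\gamma$ be a limit ordinal, and let $\langle p_\alpha\rangle_{\alpha\in S}$ and $k$ be given.

We first find $\beta<\gamma$ and a stationary $S'\subseteq S$ such that the sets $\operatorname{supp}(p_\alpha)\setminus\beta$, for $\alpha\in S'$, are pairwise disjoint. If $\operatorname{cf}(\gamma)\neq\omega_1$, then some $\beta<\gamma$ contains stationarily many of the supports. Otherwise, let $\langle\gamma_\alpha\rangle_{\alpha<\omega_1}$ be increasing, continuous and cofinal in $\gamma$. By pressing down, there is $\beta<\gamma$ such that $\operatorname{supp}(p_\alpha)\cap\gamma_\alpha\subseteq\beta$ for all $\alpha$ in a stationary $S'\subseteq S$. After intersecting $S'$ with a club, we also have $\operatorname{supp}(p_\alpha)\subseteq\gamma_{\alpha'}$ whenever $\alpha<\alpha'$ are in $S'$.

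By the inductive hypothesis, there is a captured $D\in[S']^k$ for which $\{p_\alpha\rest\beta:\alpha\in D\}$ has a lower bound in $\PP_\beta$. Adjoining to it the conditions $p_\alpha\rest[\beta,\gamma)$ for $\alpha\in D$, we get a lower bound of $\{p_\alpha:\alpha\in D\}$.
\end{proof}
\end{lemma}

We now describe the posets for which Martin's axiom will fail. We will use the following property, which was considered in \cite{T86} and also appears in \cite{CGT}.

\medskip\noindent\textbf{The Property $(\star)_2$:} Every uncountable subset of $\omega^\omega$ has an uncountable subset in which no three elements split at the same node.
\medskip

Given $k\geq2$, let $\mathbb{T}_k(X)$ be the set of finite partial functions $f$ from $\omega_1$ to $\omega$ such that no fiber $f^{-1}(j)$ contains a captured set of size $k+1$. We order it by reverse inclusion.

\begin{proposition}\label{failure}
Let $X$ be capturing and $k\geq2$. Then $\mathbb{T}_k(X)$ is $\sigma$-$k$-linked and $\MA$ fails for it. If $(\star)_2$ holds, then $\mathbb{T}_k(X)$ has precaliber $\omega_1$.
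\begin{proof}
For each $\alpha$, the conditions having $\alpha$ in their domain form a dense set, since $\alpha$ may be sent to a new value. A filter meeting all these sets would partition $\omega_1$ into countably many pieces without captured sets of size $k+1$. One of the pieces would be stationary, which is impossible.

Given a condition $f$, let $m$ be least such that the sequences $x_\alpha\rest m$, for $\alpha\in\operatorname{dom}(f)$, are distinct. The \emph{type} of $f$ consists of $m$ and the set $\{(x_\alpha\rest m,f(\alpha)):\alpha\in\operatorname{dom}(f)\}$. There are countably many types. Let $g$ be a union of finitely many conditions of the same type as $f$. Clearly, $g$ is a function.

\medskip\noindent\underline{Claim}: If $D$ has size $k+1$, is captured and lies in a fiber of $g$, then $x_\alpha\rest m$ is the same for all $\alpha\in D$.
\begin{proof}[Proof of claim]
Let $D$ be captured at $t$. It suffices to see that $|t|\geq m$. Otherwise, the sequences $x_\alpha\rest m$ for $\alpha\in D$ are distinct. The elements of $\operatorname{dom}(f)$ which correspond to these sequences then form a set of size $k+1$ which is captured at $t$ and lies in a fiber of $f$. This is a contradiction.
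\end{proof}

A set $D$ as in the claim meets the domain of each of the conditions in at most one point. Therefore, the union of $k$ conditions of the same type is a condition, and $\mathbb{T}_k(X)$ is $\sigma$-$k$-linked.

Finally, assume $(\star)_2$ and let $\mathcal{A}$ be an uncountable set of conditions. We may suppose that they all have the same type, in which the sequences $s_0,\dots,s_{n-1}\in\omega^m$ occur. For $f\in\mathcal{A}$ and $i<n$, let $y^f_i$ be the unique $x_\alpha$ extending $s_i$ with $\alpha\in\operatorname{dom}(f)$. By shrinking $\mathcal{A}$, we may suppose that each map $f\mapsto y^f_i$ is either constant or injective. Applying $(\star)_2$ once for each injective map, we may also suppose that for every $i$, no three elements of $\{y^f_i:f\in\mathcal{A}\}$ split at the same node. By the claim, $\mathcal{A}$ is now centered.
\end{proof}
\end{proposition}

\section{Cliques can be added without destroying capturing}\label{cliques}

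Todor\v{c}evi\'c \cite{T89} showed that, under CH, an open graph which is not countably chromatic acquires an uncountable clique in a $ccc$ extension. We will need this extension to preserve $X$. To achieve it, we leave room between $x_\alpha$ and the vertices with index at least $\alpha$. This device is a form of the tail method of Abraham, Rubin and Shelah \cite{ARS}. Notaro \cite{Not} has recently proved a related preservation result for nonstationarily entangled sequences.

\begin{theorem}[Under CH]\label{ocaforcing}
Let $X$ be capturing and let $G$ be an open graph on a space $Y$ of size $\omega_1$ which is not countably chromatic. Then there is a poset of size $\omega_1$ which preserves $X$ and forces that $G$ has an uncountable clique.
\begin{proof}
Let $\mathcal{I}$ be the $\sigma$-ideal of countably chromatic subsets of $Y$, and let $\mathcal{B}$ be a countable base for $Y$ which is closed under finite intersections. A \emph{box} in $Y^n$ is a product $U=U_0\times\dots\times U_{n-1}$ of members of $\mathcal{B}$. Two boxes $U$ and $U'$ are \emph{joined} if $U_i\times U'_i\subseteq G$ for all $i<n$. We define the \emph{large} subsets of $Y^n$ by recursion on $n$. A subset of $Y^0$ is large if it is non-empty. A set $F\subseteq Y^{n+1}$ is large if
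$$\{y\in Y:F_y\text{ is large}\}\notin\mathcal{I},\qquad\text{where }F_y=\{u\in Y^n:y^\frown u\in F\}.$$
Large sets are non-empty, and supersets of large sets are large.

\medskip\noindent\underline{Claim 1}: If $F\subseteq Y^n$ is large and $k\geq2$, then there are $k$ pairwise joined boxes, each of which meets $F$ in a large set.
\begin{proof}[Proof of claim]
We first treat $k=2$, by induction on $n$. If $n=0$, the only box is joined to itself. Let $F\subseteq Y^{n+1}$ be large. As there are countably many boxes, the inductive hypothesis gives joined boxes $U$ and $U'$ for which
$$A=\{y\in Y:F_y\cap U\text{ and }F_y\cap U'\text{ are large}\}\notin\mathcal{I}.$$
Remove from $A$ every $W\in\mathcal{B}$ with $A\cap W\in\mathcal{I}$. What remains is not in $\mathcal{I}$, so it contains an edge $(y,y')$. Choose $W,W'\in\mathcal{B}$ with $(y,y')\in W\times W'\subseteq G$. Neither $A\cap W$ nor $A\cap W'$ is in $\mathcal{I}$. Hence, the boxes $W\times U$ and $W'\times U'$ are as required.

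To pass from $k$ to $k+1$, take joined boxes $U$ and $U'$ which meet $F$ in large sets. Apply the claim for $k$ to $F\cap U'$, intersect the resulting boxes with $U'$, and add $U$ to the list.
\end{proof}

Let $\langle M_\xi\rangle_{\xi<\omega_1}$ be a continuous $\in$-chain of countable elementary submodels of a large enough $H(\theta)$ with $X,Y,\mathcal{B},G\in M_0$. Note that $\alpha\in M_{\alpha+1}$, and hence $x_\alpha\in M_{\alpha+1}$, for every $\alpha$. By CH, every real belongs to some $M_\xi$. The union of $\mathcal{I}\cap M_{\xi+1}$ belongs to $\mathcal{I}\cap M_{\xi+2}$, so we can choose
$$z_\xi\in (Y\cap M_{\xi+2})\setminus\bigcup(\mathcal{I}\cap M_{\xi+1}).$$
Since singletons are in $\mathcal{I}$, the points $z_\xi$ are distinct.

\medskip\noindent\underline{Claim 2}: Suppose that $\alpha\leq\xi_0<\dots<\xi_{n-1}$ and that $F\in M_{\alpha+1}$ is a subset of $Y^n$ containing $(z_{\xi_0},\dots,z_{\xi_{n-1}})$. Then $F$ is large.
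\begin{proof}[Proof of claim]
This is clear if $n=0$. If $n>0$, then $F_{z_{\xi_0}}\in M_{\xi_0+2}$, so it is large by the inductive hypothesis applied with $\xi_0+1$ in place of $\alpha$. The set $\{y:F_y\text{ is large}\}$ belongs to $M_{\xi_0+1}$ and contains $z_{\xi_0}$. Therefore, it is not in $\mathcal{I}$.
\end{proof}

Let $\QQ$ be the set of all finite $s\subseteq\omega_1$ such that $\{z_\xi:\xi\in s\}$ is a clique, ordered by reverse inclusion.

\medskip\noindent\underline{Claim 3}: $\QQ$ preserves $X$.
\begin{proof}[Proof of claim]
Let $\langle s_\alpha\rangle_{\alpha\in S}$ and $k$ be given. By pressing down, we may assume that there are $r$ and $n$ with $s_\alpha\cap\alpha=r$ and $|s_\alpha\setminus\alpha|=n$ for all $\alpha\in S$. Let $u_\alpha\in Y^n$ list the points $z_\xi$, for $\xi\in s_\alpha\setminus\alpha$, in increasing order of their indices. Since $G$ is open, we may further assume that there is a single box $W$ which contains every $u_\alpha$ and satisfies $W_i\times W_{i'}\subseteq G$ for $i\neq i'$.

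Let $F$ be the closure of $\{(x_\alpha,u_\alpha):\alpha\in S\}$ in $\omega^\omega\times Y^n$. This space has a countable base in $M_0$. So $F$ is coded by a real, and $F\in M_\zeta$ for some $\zeta$. If $\alpha\in S\setminus\zeta$, then
$$F^\alpha=\{u\in Y^n:(x_\alpha,u)\in F\}$$
belongs to $M_{\alpha+1}$ and contains $u_\alpha$. By Claims 1 and 2, there are $k$ pairwise joined boxes which meet $F^\alpha$. We can find a stationary $S'\subseteq S\setminus\zeta$ such that the same boxes $U^0,\dots,U^{k-1}$ work for all $\alpha\in S'$.

As $X$ is capturing, some $\{\alpha_0,\dots,\alpha_{k-1}\}\in[S']^k$ is captured at a node $t$. For each $j<k$, the open set
$$\{x\in\omega^\omega:x_{\alpha_j}\rest(|t|+1)\subseteq x\}\times U^j$$
meets $F$. So it contains $(x_{\beta_j},u_{\beta_j})$ for some $\beta_j\in S$. Then $\{\beta_0,\dots,\beta_{k-1}\}$ has size $k$ and is captured at $t$.

It remains to check that $\bigcup_{j<k}s_{\beta_j}\in\QQ$. A pair of indices which meets $r$ is contained in a single $s_{\beta_j}$. Any other pair corresponds to two points $u_{\beta_j}(i)$ and $u_{\beta_{j'}}(i')$. If $i\neq i'$, they are adjacent by the choice of $W$. If $i=i'$, then $j\neq j'$, and they are adjacent because $U^j$ and $U^{j'}$ are joined.
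\end{proof}

In particular, $\QQ$ is $ccc$. By Lemma \ref{stat}, some $s\in\QQ$ forces that the union of the generic filter is uncountable. The poset $\QQ\rest s$ is as desired.
\end{proof}
\end{theorem}

\begin{corollary}[Under CH]\label{starforcing}
Let $X$ be capturing and let $Z\subseteq\omega^\omega$ be uncountable. There is a poset of size $\omega_1$ which preserves $X$ and adds an uncountable subset of $Z$ in which no three elements split at the same node.
\begin{proof}
Consider the open graph on $Z\times\omega^\omega$ in which $(y,g)$ and $(y',g')$ are adjacent if $y\neq y'$ and, for $l=\Delta(y,y')$, we have $g(l)=y'(l)$ and $g'(l)=y(l)$. The first coordinates of the members of a clique are distinct. No three of them split at a node $t$, because $g(|t|)$ cannot be equal to two different numbers. By Theorem \ref{ocaforcing}, it is enough to show that $Z\times\omega^\omega$ is not countably chromatic.

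Suppose that $Z\times\omega^\omega=\bigcup_nF_n$. By the Baire category theorem, for each $y\in Z$ there are $n$ and $s\in\omega^{<\omega}$ such that $\{g:(y,g)\in F_n\}$ is dense in the set of extensions of $s$. Choose distinct $y,y'\in Z$ with the same $n$ and $s$, and with $l=\Delta(y,y')\geq|s|$. By density, there are $(y,g),(y',g')\in F_n$ with $g(l)=y'(l)$ and $g'(l)=y(l)$. So $F_n$ contains an edge.
\end{proof}
\end{corollary}

\section{Every binary poset with $ccc$ square preserves capturing}\label{binary}

Avraham and Shelah \cite{AS} preserved an increasing set of reals along an iteration for Martin's axiom by adding an uncountable antichain to each poset which would destroy it. In their setting, the offending conditions are incompatible for an open reason. In ours, we only learn that every captured set of some size contains an incompatible pair, and we are not told which one. We will overcome this by using $\OCA$ repeatedly, obtaining one compatible pair at a time.

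Throughout this section we assume $\OCA$. We fix a binary poset $\PP$ whose square is $ccc$ and a sequence $\langle p_\alpha\rangle_{\alpha<\omega_1}$ in $\PP$. For $\gamma<\omega_1$, let
$$N(\gamma)=\{\alpha<\omega_1:p_\alpha\parallel p_\gamma\}.$$

\begin{definition}[Abundant graphs]
Let $H$ be a graph on $k=\{0,\dots,k-1\}$. A \emph{copy of $H$ in} $\langle A_i\rangle_{i<k}$ is a sequence $\langle\alpha_i\rangle_{i<k}$, possibly with repetitions, such that $\alpha_i\in A_i$ for all $i$ and $p_{\alpha_i}\parallel p_{\alpha_j}$ for every edge $\{i,j\}$ of $H$.

We say that $H$ is \emph{abundant} if for every stationary $S$ and every countable $\mathcal{A}\subseteq\mathscr{P}(\omega_1)$ there is a stationary $S'\subseteq S$ with the following property: whenever $A_0,\dots,A_{k-1}\in\mathcal{A}$ all meet $S'$, there is a copy of $H$ in $\langle A_i\cap S\rangle_{i<k}$.
\end{definition}

Note that the copy is only required to lie in $S$, and not in $S'$. A graph without edges is trivially abundant.

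\begin{lemma}\label{edge}
The graph on two vertices with one edge is abundant.
\begin{proof}
Let $S$ and $\mathcal{A}$ be given, and endow $S$ with the topology generated by $\{A\cap S:A\in\mathcal{A}\}$. Call a pair $(A,B)\in\mathcal{A}^2$ \emph{empty} if there are no $\alpha\in A\cap S$ and $\beta\in B\cap S$ with $p_\alpha\parallel p_\beta$. Let $G$ be the union of the sets $(A\cap S)\times(B\cap S)$ over all empty pairs $(A,B)$. This set is open and symmetric, and it is irreflexive because $p_\alpha\parallel p_\alpha$. An uncountable clique of $G$ would give an uncountable antichain in $\PP$. So by $\OCA$, $S$ is countably chromatic, and there is a stationary $S'\subseteq S$ which contains no edge of $G$. If $A,B\in\mathcal{A}$ both meet $S'$, then $(A,B)$ is not empty.
\end{proof}
\end{lemma}

The next lemma is the heart of the argument, and it is the only place where we use the chain condition of $\PP^2$. For a vertex $u$ of $H$, we denote by $H(u)$ the set of its neighbors.

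\begin{lemma}\label{step}
Let $H$ be an abundant graph on $k$, and let $u$ and $v$ be distinct non-adjacent vertices such that both $H(u)$ and $H(v)$ are cliques of $H$. Then the graph $H^+$ obtained by adding the edge $\{u,v\}$ is abundant.
\begin{proof}
Let $S$ and $\mathcal{A}$ be given. Take a countable elementary submodel $M$ of a large enough $H(\theta)$ which contains $\PP$, $\langle p_\alpha\rangle_{\alpha<\omega_1}$, $S$ and $\mathcal{A}$. In particular, $\mathcal{A}\subseteq M$. Let $\mathcal{A}_1$ be the closure of
$$\mathcal{A}\cup\{N(\gamma):\gamma\in M\cap\omega_1\}$$
under finite intersections. Applying Lemma \ref{edge} to $S$ and $\mathcal{A}_1$, we obtain a stationary $S_1\subseteq S$. Applying the abundance of $H$ to $S_1$ and $\mathcal{A}$, we obtain a stationary $S_2\subseteq S_1$. We will show that $S_2$ works for $H^+$.

Suppose that $A_0,\dots,A_{k-1}\in\mathcal{A}$ all meet $S_2$, and let $\langle\alpha_i\rangle_{i<k}$ be a copy of $H$ in $\langle A_i\cap S_1\rangle_{i<k}$. Put $R=k\setminus\{u,v\}$, so that $H(u)\cup H(v)\subseteq R$. We say that $\langle\gamma_w\rangle_{w\in R}$ is a \emph{base} if $\gamma_w\in A_w\cap S$ for all $w\in R$ and $p_{\gamma_w}\parallel p_{\gamma_{w'}}$ for every edge $\{w,w'\}\subseteq R$ of $H$.

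\medskip\noindent\underline{Claim}: There is a base $\langle\gamma_w\rangle_{w\in R}\in M$ such that $\alpha_u\in N(\gamma_w)$ for all $w\in H(u)$, and $\alpha_v\in N(\gamma_w)$ for all $w\in H(v)$.
\begin{proof}[Proof of claim]
Let $E$ be the set of all $(q,r)\in\PP^2$ for which there is a base $\langle\gamma_w\rangle_{w\in R}$ with
$$q\leq p_{\gamma_w}\text{ for all }w\in H(u)\qquad\text{and}\qquad r\leq p_{\gamma_w}\text{ for all }w\in H(v).$$
Then $E\in M$. Choose $E_0\in M$ which is maximal among the antichains of $\PP^2$ contained in $E$. Since $\PP^2$ is $ccc$, we have $E_0\subseteq M$.

The set $H(u)\cup\{u\}$ is a clique of $H$, so the conditions $p_{\alpha_w}$ for $w\in H(u)\cup\{u\}$ are pairwise compatible. As $\PP$ is binary, they have a lower bound $q^*$. In the same way, the conditions $p_{\alpha_w}$ for $w\in H(v)\cup\{v\}$ have a lower bound $r^*$. The base $\langle\alpha_w\rangle_{w\in R}$ shows that $(q^*,r^*)\in E$. Hence, $(q^*,r^*)$ is compatible with some $(q,r)\in E_0$.

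By elementarity, there is a base $\langle\gamma_w\rangle_{w\in R}\in M$ witnessing that $(q,r)\in E$. If $w\in H(u)$, then a common extension of $q$ and $q^*$ lies below both $p_{\gamma_w}$ and $p_{\alpha_u}$. The same argument applies to $v$.
\end{proof}

Fix a base as in the claim, and define
$$B_u=A_u\cap\bigcap_{w\in H(u)}N(\gamma_w),\qquad B_v=A_v\cap\bigcap_{w\in H(v)}N(\gamma_w).$$
Both sets belong to $\mathcal{A}_1$. They meet $S_1$, as witnessed by $\alpha_u$ and $\alpha_v$. By the choice of $S_1$, there are $\gamma_u\in B_u\cap S$ and $\gamma_v\in B_v\cap S$ with $p_{\gamma_u}\parallel p_{\gamma_v}$. Then $\langle\gamma_i\rangle_{i<k}$ is a copy of $H^+$ in $\langle A_i\cap S\rangle_{i<k}$.
\end{proof}
\end{lemma}

\begin{proposition}\label{complete}
Every finite complete graph is abundant.
\begin{proof}
Start from the graph on $k$ without edges. Add the edges $\{j,m\}$, with $j<m<k$, in increasing order of $m$ and, for a fixed $m$, in increasing order of $j$. Just before $\{j,m\}$ is added, the graph $H$ consists of all edges between vertices smaller than $m$, together with the edges $\{i,m\}$ for $i<j$. At this point,
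$$H(m)=\{0,\dots,j-1\}\qquad\text{and}\qquad H(j)=\{0,\dots,m-1\}\setminus\{j\}.$$
Both sets are cliques of $H$, so Lemma \ref{step} applies at every step.
\end{proof}
\end{proposition}

\begin{theorem}[Under $\OCA$]\label{binarypreserves}
If $X$ is capturing, then every binary poset whose square is $ccc$ preserves $X$.
\begin{proof}
Let $\PP$ be such a poset, and let $\langle p_\alpha\rangle_{\alpha\in S}$ and $k$ be given. For $\alpha\notin S$, let $p_\alpha$ be the largest condition. Put $A_s=\{\alpha<\omega_1:s\subseteq x_\alpha\}$ for $s\in\omega^{<\omega}$. Apply Proposition \ref{complete} to the complete graph on $k$, the set $S$ and the family $\{A_s:s\in\omega^{<\omega}\}$, and let $S'$ be the resulting stationary set.

Since $S'$ contains a captured set of size $k$, there are a node $t$ and distinct $n_0,\dots,n_{k-1}\in\omega$ such that each $A_{t^\frown n_i}$ meets $S'$. Therefore, there are $\alpha_i\in A_{t^\frown n_i}\cap S$, for $i<k$, such that the conditions $p_{\alpha_i}$ are pairwise compatible. The set $\{\alpha_i:i<k\}$ has size $k$ and is captured at $t$. As $\PP$ is binary, $\{p_{\alpha_i}:i<k\}$ has a lower bound.
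\end{proof}
\end{theorem}

\begin{rem}
The hypothesis that the poset is binary cannot be dropped. The poset $\mathbb{T}_2(X)$ is $\sigma$-linked, and it forces that $X$ is not capturing.
\end{rem}

\section{Chain conditions under $\mX>\omega_1$}\label{model}

We first check that the hypotheses of the previous sections can hold together.

\begin{theorem}\label{consistency}
Assume CH and $2^{\omega_1}=\omega_2$, and let $X$ be capturing. There is a $ccc$ poset which forces that $X$ is capturing, that $\mX=\mathfrak{c}=\omega_2$, and that $\OCA$ and $(\star)_2$ hold.
\begin{proof}
We build a finite support iteration of length $\omega_2$ whose iterands have size at most $\omega_1$ and preserve $X$. Let $V_\beta$ be the extension at stage $\beta\leq\omega_2$. By Lemmas \ref{equivalence} and \ref{iteration}, the iteration is $ccc$ and $X$ is capturing in every $V_\beta$. For $\beta<\omega_2$, the model $V_\beta$ satisfies CH and $2^{\omega_1}=\omega_2$. Every subset of $\omega_1$ in $V_{\omega_2}$ belongs to some earlier model. Thus, the usual bookkeeping allows us to consider each object of the following three kinds in $V_{\omega_2}$ at cofinally many stages $\beta$.
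\begin{enumerate}[label=$(\alph*)$]
\item A poset whose underlying set is contained in $\omega_1$. If it preserves $X$ in $V_\beta$, we force with it.
\item An open graph on $\omega_1$, given together with a countable base for the topology. If $\omega_1$ is not countably chromatic in $V_\beta$, we force with the poset of Theorem \ref{ocaforcing}.
\item A subset of $\omega^\omega$ of size $\omega_1$. We force with the poset of Corollary \ref{starforcing}.
\end{enumerate}
At the remaining stages we add a Cohen real. In $V_{\omega_2}$ we have $\mathfrak{c}=\omega_2$, and $(\star)_2$ holds by (c). A space which is not countably chromatic in $V_{\omega_2}$ is not countably chromatic in any earlier model containing the graph. So $\OCA$ holds by (b).

Finally, suppose that $\PP$ preserves $X$ in $V_{\omega_2}$ and that $\langle D_\xi\rangle_{\xi<\omega_1}$ are dense subsets of $\PP$. Let $\QQ$ be an elementary substructure of $(\PP,\leq,D_\xi)_{\xi<\omega_1}$ of size at most $\omega_1$. Each $D_\xi\cap\QQ$ is dense in $\QQ$. A finite subset of $\QQ$ has a lower bound in $\QQ$ if it has one in $\PP$, so $\QQ$ preserves $X$ in $V_{\omega_2}$.

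We may assume that the underlying set of $\QQ$ is contained in $\omega_1$. Take a stage $\beta$ at which $\QQ$ is considered and such that $\langle D_\xi\cap\QQ\rangle_{\xi<\omega_1}\in V_\beta$. Stationary sets of $V_\beta$ remain stationary in $V_{\omega_2}$, and the conclusion of Definition \ref{preserves} is absolute. Hence, $\QQ$ preserves $X$ in $V_\beta$, and we forced with it. Its generic filter generates a filter on $\PP$ which meets every $D_\xi$. This shows that $\mX>\omega_1$. Since $\mX\leq\mathfrak{p}\leq\mathfrak{c}$, we are done.
\end{proof}
\end{theorem}

To pass from binary posets to arbitrary powerfully $ccc$ ones, we use a computation of Todor\v{c}evi\'c (see \cite[p.~837]{T91}), which we include for completeness. Given a poset $\PP$, let $\mathbb{L}(\PP)$ be the set of finite partial functions from $\PP$ to $\omega$ all of whose fibers are linked, ordered by reverse inclusion.

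\begin{lemma}\label{linked}
The poset $\mathbb{L}(\PP)$ is binary. If $\PP$ is powerfully $ccc$, then $\mathbb{L}(\PP)^2$ is $ccc$.
\begin{proof}
Being a function and having linked fibers are both requirements on pairs of elements. So the union of finitely many pairwise compatible conditions is a condition.

Let $(f^0_\xi,f^1_\xi)\in\mathbb{L}(\PP)^2$ for $\xi<\omega_1$. By the $\Delta$-system lemma, we may assume that $f^e_\xi\cup f^e_\eta$ is a function for all $\xi,\eta<\omega_1$ and $e<2$. We may also assume that $\operatorname{dom}(f^e_\xi)=\{p^e_{\xi,i}:i<n_e\}$, where neither $n_e$ nor $c^e_i=f^e_\xi(p^e_{\xi,i})$ depends on $\xi$. Let $J$ be the finite set of triples $(e,i,j)$ with $c^e_i=c^e_j$, including those with $i=j$. For each $\xi$, choose $q_\xi\in\PP^J$ such that $q_\xi(e,i,j)$ extends both $p^e_{\xi,i}$ and $p^e_{\xi,j}$.

Since $\PP^J$ is $ccc$, there are $\xi\neq\eta$ with $q_\xi\parallel q_\eta$. Then $p^e_{\xi,i}\parallel p^e_{\eta,j}$ whenever $c^e_i=c^e_j$. This means that $f^e_\xi\cup f^e_\eta\in\mathbb{L}(\PP)$ for both values of $e$.
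\end{proof}
\end{lemma}

\begin{theorem}[Under $\OCA$]\label{consequences}
If $X$ is capturing and $\mX>\omega_1$, then items $(1)$, $(2)$ and $(3)$ of the Main Theorem hold.
\begin{proof}
Item (1) is immediate from Theorem \ref{binarypreserves}.

For (2), let $\PP$ be powerfully $ccc$ and of size at most $\omega_1$. By Lemma \ref{linked} and (1), there is a filter on $\mathbb{L}(\PP)$ which meets the dense set $\{f:p\in\operatorname{dom}(f)\}$ for each $p\in\PP$. Its union partitions $\PP$ into countably many linked sets. Now let $\PP$ be powerfully $ccc$ and of any size. Each subset of $\PP$ of size $\omega_1$ is contained in an elementary substructure of size $\omega_1$. This substructure is powerfully $ccc$, and hence $\sigma$-linked. So $\PP$ has property $K_2$.

For (3), let $\mathbb{H}$ be the poset of finite $0$-homogeneous sets, which contains all singletons. It is binary, so it preserves $X$. Let $\langle s_\alpha\rangle_{\alpha<\omega_1}$ be a sequence in $\mathbb{H}$. By Lemma \ref{stat}, there is $s\in\mathbb{H}$ such that, for every $\delta<\omega_1$, the conditions which extend some $s_\alpha$ with $\alpha>\delta$ are dense below $s$. As $\mathfrak{m}(\mathbb{H}\rest s)>\omega_1$, the sequence has an uncountable centered subsequence. Thus, $\mathbb{H}$ has precaliber $\omega_1$, and in particular it is powerfully $ccc$. By (2), $\mathbb{H}$ is the union of linked sets $L_n$, for $n\in\omega$. The sets $\{\alpha:\{\alpha\}\in L_n\}$ are $0$-homogeneous and cover $\omega_1$.
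\end{proof}
\end{theorem}

\begin{proof}[Proof of the Main Theorem]
Start with a model of GCH, take a capturing sequence $X$ by Lemma \ref{exists}, and pass to the extension given by Theorem \ref{consistency}. There, $\omega_2=\mX\leq\mathfrak{p}\leq\mathfrak{c}=\omega_2$. Items (1), (2) and (3) hold by Theorem \ref{consequences}, and item (4) holds by Proposition \ref{failure}.
\end{proof}

\begin{corollary}
The statement $\mathrm{P}_{\omega_1}(\text{powerfully }ccc\to\sigma\text{-linked})$ implies none of $\MA(\sigma\text{-}k\text{-linked})$, $\MA(K_k)$, $\MA(\text{precaliber }\omega_1)$ and $\MA(\text{powerfully }ccc)$, for any $k\geq2$. The same is true of $\mathrm{P}(\text{powerfully }ccc\to K_2)$.
\end{corollary}

\begin{rem}
The dimension in item (2) of the Main Theorem is optimal. By \cite[Theorem 3]{Peng2}, if every $\sigma$-$k$-linked poset has property $K_{k+1}$, then $\MA(\sigma\text{-}k\text{-linked})$ holds. So for every $k\geq2$, our model contains a $\sigma$-$k$-linked poset without property $K_{k+1}$.
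\end{rem}

\section{Open problems}\label{problems}

The chain condition of the square was needed in Lemma \ref{step}, where a single base had to be compatible with two conditions which may be incompatible with each other. We do not know how to avoid it. Removing it from Theorem \ref{binarypreserves} would answer the following question in the affirmative.

\begin{problem}
Is the partition axiom $\mathcal{K}_2$ consistent with the failure of $\MA(\sigma\text{-linked})$?
\end{problem}

No $\sigma$-centered poset can destroy a capturing sequence, so a different kind of structure would be needed to keep $\mathfrak{p}$ small.

\begin{problem}
Does $\mathrm{P}(\text{powerfully }ccc\to K_2)$ imply $\mathfrak{p}>\omega_1$?
\end{problem}

In Proposition \ref{complete}, the stationary set is refined once for each edge. For this reason, our argument says nothing about captured sets whose size grows with the length of the node at which they are captured. Such sets are the ones relevant to the null ideal.

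\begin{problem}
Does $\mathrm{P}(\text{powerfully }ccc\to K_2)$ imply that the union of $\omega_1$ null sets is null?
\end{problem}

\end{document}
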